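\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Torsion in symplectic capacities via a shared Floer orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
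Deutsch has shown that a Gutt--Hutchings capacity with coefficients in
$\Z/243$ obstructs an embedding of convex toric domains that all
rational and ECH capacities allow. We give a short proof inside
Hamiltonian Floer theory, without Clarke duality. It compares two
Hamiltonians, each with one constant orbit and one circle of periodic
orbits, which agree near that circle. The same argument proves the
values that Deutsch conjectured for $\Z/p^{p+2}$ at every odd prime,
and the same framework gives his stabilization theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The Gutt--Hutchings capacities of a convex body are the action levels
at which a sequence of classes dies in $S^1$-equivariant symplectic
homology \cite{GH}. They are usually taken over $\Q$, but any
commutative unital ring $R$ gives numbers $c_k^R$ that are monotone
under symplectic embeddings. \c{C}ineli, Ginzburg and G\"urel
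\cite{CGG} found that these numbers behave differently in positive
characteristic. Deutsch \cite{D} then showed that torsion coefficients
give new obstructions.

Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$, and write $\mu=(x,y)$ when
$n=2$. Let $E(b)=\{\sum_i\mu_i/b_i\leq1\}$ be the ellipsoid with
parameters $b_i>0$. Deutsch's domains are
\[
 X=\{z\in\C^2\mid x\leq1,\ 6x+5y\leq7\},\qquad Y=E(1,3).
\]

\begin{theorem}[{Deutsch \cite[Theorem~1.2]{D}}]\label{thm:main}
We have
\[
 c_{15}^{\Z/243}(X)=\frac{48}{5}>9=c_{15}^{\Z/243}(Y),
\]
although $c_j^{\Q}(X)\leq c_j^{\Q}(Y)$ and
$c_j^{\mathrm{ECH}}(X)\leq c_j^{\mathrm{ECH}}(Y)$ for all $j\geq1$.
In particular, $\intr(X)$ does not embed symplectically in $\intr(Y)$.
\end{theorem}

The difficult part is the lower bound for $X$. The proof in \cite{D}
first lifts the equivariant Clarke--Floer isomorphism of
Abbondandolo--Kang \cite{AK} and Matijevi\'c \cite{M} to the integers.
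It then finds the equivariant homotopy type of a sublevel of Clarke's
functional, using a minimax identity, Anosov's reparametrization of
loops and Fourier damping. Finally it computes the homology of a
pushout of Thom spectra. Our proof needs none of these steps. It uses
continuation maps, the action filtration, and the known local homology
of a multiply covered orbit.

Here is the mechanism. A class dies over $\Z/m$ when its integral lift
becomes divisible by $m$, so we work over $\Z$ and bound divisibility.
For a quadratic Hamiltonian whose rotation numbers have integer parts
$(r,s)$, the relevant class is $r!\,s!$ times a generator. Just below
the level $48/5$, the domain $X$ is described by a Hamiltonian $G$
whose only orbits are the origin, with integer parts $(8,6)$, and a
circle covered nine times. This circle could make the class nine times
more divisible. However, it is also an orbit of a smaller Hamiltonian
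$G_0$, whose origin has integer parts $(8,2)$. So the homology of $G$
is generated by two groups, in which the divisibility is bounded by
\[
 8!\,6!\qquad\text{and}\qquad 9\cdot8!\,2!.
\]
Both numbers have $3$-adic valuation $4$, whereas $243=3^5$.

The prime $3$ plays no special role. For an odd prime $p$, put
\[
 N_p=\tfrac12(p-1)(p+3),\qquad
 X_p=\{x\leq1,\ N_px+(p+2)y\leq N_p+1\},
\]
so that $X_3=X$. The following values are conjectured in
\cite[Section~6]{D} for $p>3$.

\begin{theorem}\label{thm:odd}
For every odd prime $p$ and $k=p^2+2p$,
\[
 c_k^{\Z/p^{p+2}}(X_p)=p^2+\frac{p}{p+2}>p^2=c_k^{\Z/p^{p+2}}(E(1,p)),
\]
although $c_j^{\Q}(X_p)\leq c_j^{\Q}(E(1,p))$ for all $j\geq1$.
\end{theorem}

We also recover stabilization. Let $D(A)\subset\C$ be the closed disk
of area $A$ about the origin. All convex bodies below are compact and
contain the origin in their interior.

\begin{theorem}[{Deutsch \cite[Theorem~1.3]{D}}]\label{thm:stab}
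If $C\subset\C^n$ is a convex body and $A_1,\dots,A_N>c_k^R(C)$, then
\[
 c_k^R\bigl(C\times D(A_1)\times\dots\times D(A_N)\bigr)=c_k^R(C).
\]
\end{theorem}

\begin{corollary}\label{cor:stab}
Let $p$ be an odd prime and $N\geq0$. Then $\intr(X_p)\times\C^N$
embeds symplectically in $\intr(E(\lambda,p\lambda))\times\C^N$
exactly when $\lambda\geq1+\frac1{p(p+2)}$.
\end{corollary}

For $p=3$ this is \cite[Corollary~1.4]{D}.

Much of the outline is Deutsch's. The domains, the upper bounds, and
the checks of the rational and ECH inequalities are his, and we repeat
them for completeness. The pairs $(8,6)$, $(9,2)$ and $(8,2)$ label the
spheres in his model. He also notes that his ellipsoid formula can be
read from the Floer complex. For the disk this goes back to Zhao
\cite[Section~8.1]{Z}, and for prime fields to \cite{CGG}. Our
contribution is the comparison of $G_0$ with $G$. It can be viewed as a
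small piece of a Mayer--Vietoris sequence for commuting Hamiltonians,
in the spirit of Varolgunes \cite{Va}, but no such sequence is needed.
We do not recover the homotopy types of the Clarke sublevels.

Li and Zhang \cite{LZ} have a chain model for toric domains over any
commutative ring, extending a conjectural model of Irie \cite{I}, and
they prove stabilization for their capacities. Their results concern
the Chiu--Tamarkin complex. Its identification with equivariant
symplectic homology is stated there as a conjecture, and we do not use
it.

\paragraph{Organization of the paper.}
Section~\ref{sec:floer} recalls the Floer theory we need and derives
one short exact sequence. Section~\ref{sec:cap} expresses the
capacities through Hamiltonians and treats ellipsoids.
Theorems~\ref{thm:main} and~\ref{thm:odd} are proved in
Section~\ref{sec:main}, and the stabilized statements in
Section~\ref{sec:stab}.

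\section{Equivariant Floer homology}\label{sec:floer}

We take $X_H=i\nabla H$ and the action
$\int\gamma^*\lambda_0-\int H(\gamma)\,dt$, where $\lambda_0$ is the
radial Liouville form. Degrees are Conley--Zehnder indices minus $n$.
Orbits always have period one. For $v\in\N^n$, where $0\in\N$, put
$|v|=\sum_iv_i$ and $v!=\prod_iv_i!$. We write $H\preceq H'$ if $H-H'$
is bounded above.

\subsection{The complex}

Call a smooth function $H\colon\C^n\to\R$ \emph{admissible} if
$H\succeq\varepsilon|z|^2$ for some $\varepsilon>0$ and it satisfies
the two conditions of \cite[Section~3]{AK}:
\begin{itemize}
\item \emph{linear growth}: $|X_H(z)|\leq c(1+|z|)$ for some $c$;
\item \emph{non-resonance}: for some $\varepsilon>0$, the loops with
$\|\dot z-X_H(z)\|_{L^2}\leq\varepsilon$ are bounded in $L^2$.
\end{itemize}
It is shown there that Floer cylinders of bounded energy then stay in a
compact set, for uniformly bounded compatible almost complex
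structures. The estimate uses only the energy and the uniform constants
in these conditions, and non-resonance may fail on a bounded part of
the cylinder. It therefore covers monotone homotopies, and small
perturbations depending on a Borel parameter; compare
\cite[Section~1]{M}. So the usual equivariant theory
\cite[Section~2]{BO}, \cite[Section~5]{GH} applies. We use the
following three standard facts.

\medskip\noindent\textbf{(F1) Action windows.}
Let $I$ be an interval whose endpoints are not actions of orbits of
$H$. Make $H$ non-degenerate by a $C^2$-small time-dependent
perturbation, and let $e_j$ generate $H_{2j}(BS^1;\Z)$. The equivariant
complex is freely generated over $\Z$ by the elements
$\gamma\otimes e_j$, where $\gamma$ is an orbit with action in $I$. Its
differential is
$\gamma\otimes e_j\mapsto\sum_{i\geq0}\partial_i\gamma\otimes e_{j-i}$,
where $\partial_0$ is the ordinary Floer differential. We write
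$\HF^I_*(H;R)$ for its homology over $R$, omitting $R=\Z$ and $I=\R$.
A non-critical level $\kappa$ gives an exact sequence
\[
 \cdots\to\HF_q^{<\kappa}(H)\to\HF_q(H)\to\HF_q^{>\kappa}(H)
 \to\HF_{q-1}^{<\kappa}(H)\to\cdots.
\]

\noindent\textbf{(F2) Continuation.}
If $H\leq H'$, a monotone homotopy gives a chain map
$\gamma\otimes e_j\mapsto\sum_{i\geq0}\phi_i\gamma\otimes e_{j-i}$,
where $\phi_0$ is the ordinary continuation map. The induced maps
$\HF^I(H)\to\HF^I(H')$ are functorial and commute with the exact
sequence. Additive constants do not affect the unfiltered groups. Hence
$\HF(H)\to\HF(H')$ is defined whenever $H\preceq H'$, and it is an
isomorphism if $H-H'$ is bounded.

\medskip\noindent\textbf{(F3) Local homology.}
Let $H=h(\mu)$, and call $\nabla h$ the \emph{slope}. The flow is
$\dot z_\ell=2\pi i\,(\partial_\ell h)\,z_\ell$. Thus $z$ lies on an
orbit exactly when $\partial_\ell h\in\Z$ for every $\ell$ with
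$z_\ell\neq0$. The action of this orbit is
$\langle\nabla h,\mu\rangle-h$.

If the slope $a$ at the origin has no integer entry, the origin is
non-degenerate of degree $2|v|$, where $v=\lfloor a\rfloor$. In
particular, for $a\in(\R_{>0}\setminus\Z)^n$ the Hamiltonian
$Q_a=\langle a,\mu\rangle$ has
\begin{equation}\label{eq:quad}
 \HF_q(Q_a)=
 \begin{cases}
  \Z&\text{if $q$ is even and $q\geq2|v|$},\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}

An \emph{axial circle of multiplicity $m\geq1$} is a circle in a
coordinate axis, say the first, on which $\partial_1h=m$,
$\partial_1^2h>0$, and $\partial_\ell h\notin\Z$ for $\ell>1$. Put
$d=m+\sum_{\ell>1}\lfloor\partial_\ell h\rfloor$. The linearized flow
is a shear in the first coordinate and a rotation in the others, so
this is a good, transversally non-degenerate orbit. It splits into two
generators $\check\gamma,\hat\gamma$ of degrees $2d-1$ and $2d$. Between
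them, $\partial_0$ vanishes and
$\partial_1\check\gamma=\pm m\hat\gamma$; see \cite[Lemma~3.3]{BO} and
\cite[Section~6]{Z}, or \cite{CK} for arbitrary autonomous
Hamiltonians. If this circle carries all orbits with action in $I$,
then
\begin{equation}\label{eq:circle}
 \HF^I_{2j}(H)=\Z/m,\qquad\HF^I_{2j+1}(H)=0\qquad(j\geq d).
\end{equation}

\medskip
Non-resonance is easy to test when $H=h(\mu)$. Suppose that
$\|\dot z-X_H(z)\|_{L^2}\leq1$, and let $w$ be the mean of $\nabla h$
along the loop. Variation of constants in each coordinate gives
\begin{equation}\label{eq:test}
 |1-e^{2\pi iw_\ell}|\,\max_t|z_\ell(t)|\leq1,\qquad
 \max_t|z_\ell(t)|-\min_t|z_\ell(t)|\leq1.
\end{equation}
For example, this shows that the Hamiltonians $Q_a$ above are
admissible.

\subsection{Shared orbits}

The next lemma is the familiar triangularity argument for continuation
maps.

\begin{lemma}\label{lem:local}
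Let $H\leq H'$ be admissible. Suppose that they have the same orbits
with action in $I$, and that $H=H'$ near these orbits. Then
$\HF^I(H;R)\to\HF^I(H';R)$ is an isomorphism.
\end{lemma}

\begin{proof}
Add the same small generic perturbation to $H$ and $H'$, and use a
monotone homotopy through convex combinations. The two complexes have
the same generators, and the homotopy is stationary near each orbit
$\gamma$ involved. The constant cylinder at $\gamma$ is therefore a
continuation solution, and it is regular because $\gamma$ is
non-degenerate. All other solutions counted by $\phi_0$ have positive
energy, so they strictly lower the action. Order the generators
$\gamma\otimes e_j$ first by $j$ and then by action. The chain map is
then triangular, with diagonal entries $\pm1$.
\end{proof}

\begin{lemma}\label{lem:ses}
Let $H=h(\mu)$ be admissible, where $h$ is convex, and affine near $0$
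with slope $a\in(\R_{>0}\setminus\Z)^n$. Suppose that the non-constant
orbits of $H$ form a single axial circle, with $m$ and $d$ as in
\textup{(F3)}. Then the circle has larger action than the origin. For
any $\kappa$ between the two actions and any $j\geq d$, the sequence
\[
 0\longrightarrow\HF_{2j}(Q_a)\longrightarrow\HF_{2j}(H)
 \longrightarrow\HF_{2j}^{>\kappa}(H)\longrightarrow0
\]
is exact, and its last group is $\Z/m$. The first map is continuation.
\end{lemma}

\begin{proof}
Convexity gives $\langle\nabla h,\mu\rangle-h\geq-h(0)$, and the
inequality is strict on the circle because $h$ is strictly convex along
the axis there. Convexity also gives $Q_a+h(0)\leq H$, with equality
near the origin. By Lemma~\ref{lem:local}, continuation identifies
$\HF(Q_a)$ with $\HF^{<\kappa}(H)$. Now insert \eqref{eq:quad} and
\eqref{eq:circle} in the exact sequence of (F1).
\end{proof}

\section{Cyclic capacities}\label{sec:cap}

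\subsection{The distinguished classes}

\begin{lemma}\label{lem:quad}
Let $a,a'\in(\R_{>0}\setminus\Z)^n$ have integer parts $v,v'$, with
$a\leq a'$ in each coordinate. For $j\geq|v'|$, the continuation map
$\HF_{2j}(Q_a)\to\HF_{2j}(Q_{a'})$ is multiplication by $\pm v'!/v!$.
\end{lemma}

\begin{proof}
By functoriality, we may assume that only the first coordinate changes
and that $(a_1,a_1')$ contains at most one integer. Put
$H=f(\mu_1)+\sum_{\ell>1}a_\ell\mu_\ell$. Here $f$ is convex, with
$f'=a_1$ near $0$, $f'=a_1'$ at infinity, and $f''>0$ wherever
$f'\in\Z$. This Hamiltonian is admissible by \eqref{eq:test}. Since
$H-Q_{a'}$ is bounded, $\HF(H)\cong\HF(Q_{a'})$. If no integer is
crossed, the origin is the only orbit, and Lemma~\ref{lem:local} shows
that the map is an isomorphism. If the integer $m$ is crossed, there is
also one axial circle, of multiplicity $m$ and with $d=|v'|$.
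Lemma~\ref{lem:ses} then shows that the map $\Z\to\Z$ has cokernel
$\Z/m$.
\end{proof}

For an admissible $H$, choose $a\in(0,1)^n$ with $Q_a\preceq H$. Let
$\beta_j(H)\in\HF_{2j}(H)$ be the image of a generator of
$\HF_{2j}(Q_a)$. Up to sign, this class is independent of $a$ by
Lemma~\ref{lem:quad}, and it is preserved by continuation. For any
$a\in(\R_{>0}\setminus\Z)^n$ with $v=\lfloor a\rfloor$, the lemma gives
\begin{equation}\label{eq:beta}
 \beta_j(Q_a)=v!\cdot(\text{a generator of }\HF_{2j}(Q_a))
 \qquad(j\geq|v|),
\end{equation}
while $\beta_j(Q_a)=0$ for $j<|v|$. Since the complexes are free, the
Bockstein sequence shows that
\begin{equation}\label{eq:div}
 \beta_j(H)\text{ vanishes over }\Z/m
 \quad\Longleftrightarrow\quad\beta_j(H)\in m\,\HF_{2j}(H).
\end{equation}

\subsection{Definition}

For a smooth, non-degenerate, strongly convex body $C$, the capacity
$c_k^R(C)$ is the infimum of the levels $L$ at which the low-action
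class $[C,\partial C]\otimes e_{k-1}$ vanishes in $\SH^{S^1,<L}(C;R)$.
By exactness this agrees with the definition through the positive part
\cite[Section~2.1]{D}. The transfer maps of \cite[Section~7]{GH} are
built from continuation maps, so they exist over every $R$. As in
\cite[Lemma~4.2]{GH}, they give
\begin{equation}\label{eq:mono}
 c_k^R(rC)=r^2c_k^R(C),\qquad
 \intr(C)\hookrightarrow\intr(C')\ \Longrightarrow\
 c_k^R(C)\leq c_k^R(C').
\end{equation}
The capacities extend by approximation to all convex bodies. The
extension satisfies \eqref{eq:mono}, and it is the only one that is
conformal and monotone under inclusion.

Let $H_C$ be the positively $2$-homogeneous function equal to $1$ on
$\partial C$. The following form of the definition lets us test a
capacity with any convenient Hamiltonian.

\begin{proposition}\label{prop:test}
For every convex body $C$,
\begin{align*}
 c_k^R(C)&=\inf\{L\mid\beta_{k-1}(K)=0\text{ over $R$ for some
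   admissible }K\preceq LH_C\}\\
 &=\sup\{L\mid\beta_{k-1}(K)\neq0\text{ over $R$ for some
   admissible }K\succeq LH_C\}.
\end{align*}
\end{proposition}

\begin{proof}
The supremum is at most the infimum, by continuation. Both are
conformal and monotone under inclusion, so we may assume that $C$ is
smooth, non-degenerate and strongly convex. For $L$ outside the
spectrum of $\partial C$, let $K_L$ be smooth and equal to $LH_C$ plus
a constant outside a compact set. It is admissible
\cite[Section~4]{AK}. We use the standard identification
\begin{equation}\label{eq:slope}
 \SH^{S^1,<L}_{*+n}(C;R)\cong\HF_*(K_L;R),
\end{equation}
which is natural in $L$; compare \cite{Vi}. To see it, take a cofinal
sequence $\varphi_\nu\circ H_C$, where $\varphi_\nu$ is convex, equals
$-1/\nu$ on $[0,1]$, and is affine of large slope on
$[1+1/\nu,\infty)$. Stop the growth of $\varphi_\nu'$ at the value $L$.
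This gives a choice of $K_L$ below $\varphi_\nu\circ H_C$. For large
$\nu$, its orbits are exactly those of $\varphi_\nu\circ H_C$ with
action below $L$, and the two Hamiltonians agree near them.
Lemma~\ref{lem:local} gives \eqref{eq:slope}, by continuation maps.

For small $L$ and $R=\Z$, the group \eqref{eq:slope} in degree $2j$ is
freely generated by the low-action class. It is also generated by
$\beta_j(K_L)$, because $K_L\preceq Q_a$ for some $a\in(0,1)^n$, and
$\beta_j(Q_a)$ is a generator. So the two classes agree up to sign, for
all $L$ and $R$. Thus $\beta_{k-1}(K_L)$ vanishes over $R$ for
$L>c_k^R(C)$, and does not vanish for $L<c_k^R(C)$. Hence the infimum
is at most $c_k^R(C)$, and the supremum is at least $c_k^R(C)$.
\end{proof}

\subsection{Ellipsoids}

For an ellipsoid, $LH_{E(b)}=Q_a$ with $a_i=L/b_i$. Put
$v(L)=\lfloor a\rfloor$. Proposition~\ref{prop:test}, together with
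\eqref{eq:beta} and \eqref{eq:div}, gives the formula of
\cite[Theorem~2.1]{D}:
\begin{equation}\label{eq:ellipsoid}
 c_k^{\Z/m}(E(b))=\inf\{L>0\mid |v(L)|\geq k\text{ or $m$ divides }v(L)!\}.
\end{equation}
Over $\Q$, only the first alternative occurs.

\section{Torsion obstructions from a shared orbit}\label{sec:main}

We first deal with the elementary parts of Theorem~\ref{thm:main},
following \cite[Section~6]{D}. Write $\nu_p$ for the $p$-adic
valuation.

For $Y$ and $L<9$ we have $v(L)\leq(8,2)$, so $|v(L)|<15$ and
$\nu_3(v(L)!)\leq2$. At $L=9$ we have $\nu_3(9!\,3!)=5$. Hence
$c_{15}^{\Z/243}(Y)=9$ by \eqref{eq:ellipsoid}. The moment polygon of
$X$ has vertices $(0,0)$, $(1,0)$, $(1,\frac15)$ and $(0,\frac75)$. So
$3x+y\leq\frac{16}5$ on $X$, which means
$X\subset E(\frac{16}{15},\frac{16}5)$. By \eqref{eq:mono},
\begin{equation}\label{eq:upper}
 c_{15}^{\Z/243}(X)\leq\tfrac{16}{15}\cdot9=\tfrac{48}5.
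\end{equation}

Let $h_X$ be the support function of this polygon, so that $h_X(1,0)=1$
and $h_X(1,1)=\frac75$. The rational and ECH capacities of $Y$ are
integers, and all four capacity sequences are nondecreasing. Fix an
integer $L=3q+t$ with $0\leq t\leq2$, and note that
\[
 2q\,h_X(1,1)+t\,h_X(1,0)\leq L.
\]
If $c_j^{\Q}(Y)=L$, then $j\leq4q+t$. By \cite[Theorem~1.6]{GH},
$c_j^{\Q}(X)$ is the minimum of $h_X(v)$ over $v\in\N^2$ with $|v|=j$.
The vector $2q(1,1)+t(1,0)$ therefore gives $c_j^{\Q}(X)\leq L$.

If $c_j^{\mathrm{ECH}}(Y)=L$, then $j+1$ is at most the number of
$(r,s)\in\N^2$ with $r+3s\leq L$, which is $\frac12(q+1)(3q+2t+2)$. By
\cite[Proposition~5.6]{H}, $c_i^{\mathrm{ECH}}(X)$ is the least length
of a convex lattice path which, together with the axes, encloses $i+1$
lattice points, boundary included. Here an edge $(r,-s)$ has length
$h_X(s,r)$. The path through $(0,2q+t)$, $(2q,t)$ and $(2q,0)$ has
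length at most $L$. The number of points it encloses is
\[
 (2q+1)(q+t+1)=\tfrac12(q+1)(3q+2t+2)+\tfrac12q(q+2t+1)\geq j+1.
\]
Hence $c_j^{\mathrm{ECH}}(X)\leq L$.

It remains to prove the reverse of \eqref{eq:upper}.

\subsection{The analytic step}\label{ss:analytic}

Fix $L$ with $47<5L<48$, and put $\tau=x-5y$. Then
\begin{equation}\label{eq:LHX}
 LH_X=L\max\Bigl\{x,\frac{6x+5y}7\Bigr\}
     =5Ly+\max\Bigl\{L\tau,\frac{6L}7\tau\Bigr\}.
\end{equation}
We smooth the corner and move it away from the origin. Let
$8<\alpha<9$, with $5(L-\alpha)\notin\Z$. A \emph{profile with initial
slope $\alpha$} is a smooth convex function $g\colon\R\to\R$ with
\[
 g'=\alpha\text{ on }(-\infty,1],\qquad
 g'(2)=9,\quad g''(2)>0,\qquad
 g'=L\text{ on }[3,\infty).
\]

\begin{lemma}\label{lem:orbits}
For every profile $g$, the Hamiltonian $G=5Ly+g(\tau)$ is admissible.
Its orbits are the origin and the circle $\Gamma=\{x=2,\ y=0\}$. This
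is an axial circle with $m=9$ and $d=11$.
\end{lemma}

\begin{proof}
The slope of $G$ is $\bigl(g'(\tau),5(L-g'(\tau))\bigr)$. It lies on
the line $5w_1+w_2=5L$, which contains no lattice point; see
Figure~\ref{fig:slopes}. So every orbit lies in a coordinate axis. On
the second axis $\tau\leq0$, and the rotation number $5(L-\alpha)$ is
not an integer. On the first axis the rotation number $g'(x)$ lies in
$(8,10)$, and it equals $9$ only at $x=2$. The other entry of the slope
is then $5L-45\in(2,3)$. This gives the list of orbits.

The slope is bounded, which gives linear growth. By convexity,
$G\succeq Q_{(\alpha,5(L-\alpha))}$. For non-resonance, take a loop as
in \eqref{eq:test}. Its mean slope $w$ also satisfies $5w_1+w_2=5L$. So
one entry of $w$ has distance at least
$\frac16\operatorname{dist}(5L,\Z)$ from $\Z$, and the corresponding
coordinate is uniformly bounded by \eqref{eq:test}. Suppose that the
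other coordinate is very large at some time. Then it is large at all
times. If it is $z_1$, the loop stays in $\{\tau\geq3\}$ and $w_1=L$.
If it is $z_2$, the loop stays in $\{\tau\leq1\}$ and
$w_2=5(L-\alpha)$. Neither number is an integer, so \eqref{eq:test}
bounds this coordinate too.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2.4cm,y=.58cm,every node/.style={font=\small}]
 \draw[->] (6.8,0)--(10.4,0) node[right] {$w_1$};
 \foreach \r in {7,8,9,10} {
  \node[below] at (\r,0) {$\r$};
  \foreach \s in {0,...,7} {\fill[black!45] (\r,\s) circle[radius=1pt];}
 }
 \foreach \s in {2,3,6,7} {\node[left] at (6.9,\s) {$\s$};}
 \draw[thick] (8.143,6.786)--(9.5,0);
 \draw[line width=2.4pt,blue!55] (8.92,2.9)--(9.5,0);
 \fill (8.143,6.786) circle[radius=1.8pt] node[right] {$a$};
 \fill (8.92,2.9) circle[radius=1.8pt] node[left] {$a_0$};
 \fill (9,2.5) circle[radius=1.8pt] node[right] {$\Gamma$};
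 \node[below] at (9.5,0) {$L$};
\end{tikzpicture}
\caption{The slopes of $G$ fill the whole segment, and those of $G_0$
fill its thick part. Both cross $w_1=9$ at the slope of $\Gamma$.}
\label{fig:slopes}
\end{figure}

We now choose two profiles. Let $g$ have initial slope $6L/7$. By
\eqref{eq:LHX}, its Hamiltonian $G$ differs from $LH_X$ by a bounded
function. The slope of $G$ at the origin is
\[
 a=(6L/7,\,5L/7),\qquad\lfloor a\rfloor=(8,6).
\]
Next take $\alpha_0\in(6L/7,9)$ so close to $9$ that
\[
 a_0=(\alpha_0,\,5(L-\alpha_0))\qquad\text{has}\qquad
 \lfloor a_0\rfloor=(8,2).
\]
Smoothing $\max\{g',\alpha_0\}$ from above and integrating gives a
profile $g_0$ with initial slope $\alpha_0$, such that $g_0'\geq g'$
everywhere and $g_0=g$ on $[2-\delta,\infty)$ for some $\delta>0$. It
follows that $g_0\leq g$. The Hamiltonian $G_0=5Ly+g_0(\tau)$ thus
satisfies
\begin{equation}\label{eq:share}
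 G_0\leq G,\qquad G_0=G\text{ near }\Gamma.
\end{equation}

\subsection{The algebraic step}\label{ss:algebraic}

\begin{lemma}\label{lem:key}
If $\beta_{14}(G)$ is divisible by $m$ in $\HF_{28}(G)$, then $m$
divides $M=\lcm(8!\,6!,\ 9!\,2!)$.
\end{lemma}

\begin{proof}
Choose $\kappa$ just below the action of $\Gamma$, which is the same
for $G_0$ and $G$. Lemma~\ref{lem:ses} gives the exact rows of the
commutative diagram
\[
\begin{tikzcd}[column sep=1.5em]
 0\arrow[r]&\HF_{28}(Q_{a_0})\arrow[r]&\HF_{28}(G_0)\arrow[r]\arrow[d]
  &\HF_{28}^{>\kappa}(G_0)\arrow[r]\arrow[d,"\cong"]&0\\
 0\arrow[r]&\HF_{28}(Q_a)\arrow[r]&\HF_{28}(G)\arrow[r]
  &\HF_{28}^{>\kappa}(G)\arrow[r]&0.
\end{tikzcd}
\]
The groups on the right are $\Z/9$. The map between them is an
isomorphism by \eqref{eq:share} and Lemma~\ref{lem:local}. Therefore
$\HF_{28}(G)$ is generated by the images of $\HF_{28}(Q_a)$ and
$\HF_{28}(G_0)$.

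Write $\beta=\beta_{14}(G)$. By \eqref{eq:beta}, multiplication by
$8!\,6!$ takes the first image into $\Z\beta$. By the top row and
\eqref{eq:beta}, multiplication by $9\cdot8!\,2!$ takes the second
image into $\Z\beta$. Hence
\[
 M\cdot\HF_{28}(G)\subset\Z\beta.
\]
Moreover, $\beta$ has infinite order, by the bottom row and
\eqref{eq:beta}, since $14\geq8+6$. If $\beta=m\xi$, then
$M\beta=m(M\xi)\in m\Z\beta$, so $m$ divides $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\nu_3(8!\,6!)=\nu_3(9!\,2!)=4$, so $243$ does not divide $M$.
By Lemma~\ref{lem:key} and \eqref{eq:div}, $\beta_{14}(G)$ is nonzero
over $\Z/243$. Since $G\succeq LH_X$, Proposition~\ref{prop:test} gives
$c_{15}^{\Z/243}(X)\geq L$. Letting $L\uparrow48/5$ gives equality in
\eqref{eq:upper}. The value for $Y$ and the rational and ECH
inequalities were checked above, and \eqref{eq:mono} rules out the
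embedding.
\end{proof}

\subsection{Odd primes}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $\sigma=p+2$, $R=\Z/p^{p+2}$ and $L_p=p^2+p/\sigma$. We have
$\nu_p((p^2)!)=p+1$ and $\nu_p((p^2-1)!)=p-1$. For $E(1,p)$, the vector
$v(L)$ is at most $(p^2-1,p-1)$ when $L<p^2$, and it equals $(p^2,p)$
at $L=p^2$. So $c_k^R(E(1,p))=p^2$ by \eqref{eq:ellipsoid}.

The nonzero vertices of the moment polygon of $X_p$ are $(1,0)$,
$(1,1/\sigma)$ and $(0,(N_p+1)/\sigma)$, where $2(N_p+1)=p\sigma-1$.
Its support function therefore takes the values $1$, $p-1/\sigma$ and
$p+1/\sigma$ at $(1,0)$, $(p-1,2)$ and $(p,1)$. If
$c_j^{\Q}(E(1,p))=pq+t$ with $0\leq t<p$, then $j\leq(p+1)q+t$, and the
vector $q(p-1,2)+t(1,0)$ gives $c_j^{\Q}(X_p)\leq pq+t$. The third
value gives
\begin{equation}\label{eq:incl}
 X_p\subset E(\lambda_p,p\lambda_p),\qquad
 \lambda_p=1+\frac1{p\sigma},
\end{equation}
and hence $c_k^R(X_p)\leq p^2\lambda_p=L_p$.

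For the lower bound, take $L$ with $p-1<\sigma(L-p^2)<p$. Then
$p^2<L<p^2+1$ and $\sigma L\notin\Z$. With $\tau=x-\sigma y$,
\[
 LH_{X_p}=\sigma Ly+\max\Bigl\{L\tau,\frac{N_pL}{N_p+1}\tau\Bigr\}.
\]
Repeat Section~\ref{ss:analytic} with $5$, $6/7$ and $9$ replaced by
$\sigma$, $N_p/(N_p+1)$ and $p^2$, and with initial slopes in
$(p^2-1,p^2)$. We only have to locate the slope
$a=\frac{L}{N_p+1}(N_p,\sigma)$. Since
\[
 0<\sigma L-2p(N_p+1)=\sigma(L-p^2)+p<2p<N_p+1,
\]
we have $2p<a_2<2p+1$. Then
$\sigma(a_1-p^2)=\sigma(L-p^2)-a_2$ lies in $(-\sigma,0)$. Thus
\[
 \lfloor a\rfloor=(p^2-1,2p),\qquad\lfloor a_0\rfloor=(p^2-1,p-1),
\]
and the shared circle has $m=p^2$ and $d=p^2+p-1$. Since
$k-1=|\lfloor a\rfloor|\geq d$, the proof of Lemma~\ref{lem:key}
applies in degree $2k-2$, with
\[
 M=\lcm\bigl((p^2-1)!\,(2p)!,\ (p^2)!\,(p-1)!\bigr).
\]
Both entries have valuation $p+1$, so $\beta_{k-1}(G)$ is nonzero over
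$R$. Hence $c_k^R(X_p)\geq L$, and we let $L\uparrow L_p$.
\end{proof}

\section{Stabilization}\label{sec:stab}

A slowly rotating extra coordinate does not change Floer homology,
because all cylinders stay in the original slice. A similar confinement
of curves underlies Siegel's stabilization theorem \cite{S}.

\begin{lemma}\label{lem:stab}
Let $K$ be admissible on $\C^n$, let $0<\delta<1$, and put
$K^\delta(z,\zeta)=K(z)+\delta\pi|\zeta|^2$ on $\C^n\times\C$. Then
$K^\delta$ is admissible, and $\beta_j(K^\delta)$ vanishes over $R$ if
and only if $\beta_j(K)$ does.
\end{lemma}

\begin{proof}
Admissibility is checked in each factor. Use perturbations independent
of $\zeta$, and almost complex structures $J\oplus i$. The
$\zeta$-component of any Floer or continuation cylinder then solves the
translation-invariant linear Floer equation of $\delta\pi|\zeta|^2$.
This operator is invertible because $\delta\notin\Z$. So the component
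vanishes, and it affects neither regularity nor orientations. Degrees
are unchanged because $\lfloor\delta\rfloor=0$. Thus the complexes of
$K$ and $K^\delta$ coincide, compatibly with the continuation maps from
$Q_a$ and $Q_a^\delta=Q_{(a,\delta)}$. For small $a$, these maps define
the two classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By induction it suffices to treat $C'=C\times D(A)$ with $A>c_k^R(C)$.
Here $H_{C'}=\max\{H_C,\pi|\zeta|^2/A\}$. We apply
Proposition~\ref{prop:test} and Lemma~\ref{lem:stab} twice.

If $0<L<c_k^R(C)$, choose $K\succeq LH_C$ with $\beta_{k-1}(K)\neq0$
over $R$. For $\delta=L/A<1$ we have $K^\delta\succeq LH_{C'}$, so
$c_k^R(C')\geq L$. If $L>c_k^R(C)$, choose $K\preceq LH_C$ with
$\beta_{k-1}(K)=0$ over $R$. For every $\delta\in(0,1)$ we have
$K^\delta\preceq(L+\delta A)H_{C'}$, so $c_k^R(C')\leq L+\delta A$. Let
$\delta\to0$, and let $L\to c_k^R(C)$ from each side.
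\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
For $\lambda\geq\lambda_p$, use the inclusion \eqref{eq:incl}. For the
converse we argue as in \cite[Section~7]{D}. Fix $0<r<1$ and $A>L_p$.
An embedding takes the compact set $rX_p\times D(A)^N$ into the
interior of $E(\lambda,p\lambda)\times D(B)^N$ for all large $B$.
Theorems~\ref{thm:odd} and~\ref{thm:stab}, with \eqref{eq:mono}, give
$r^2L_p\leq\lambda p^2$. Letting $r\uparrow1$ gives
$\lambda\geq\lambda_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A.~Abbondandolo and J.~Kang,
\emph{Symplectic homology of convex domains and Clarke's duality},
Duke Math. J. \textbf{171} (2022), 739--830; arXiv:1907.07779.

\bibitem{BO} F.~Bourgeois and A.~Oancea,
\emph{$S^1$-equivariant symplectic homology and linearized contact
homology}, Int. Math. Res. Not. (2017), 3849--3937. Numbering as in
arXiv:1212.3731.

\bibitem{CGG} E.~\c{C}ineli, V.~L.~Ginzburg and B.~Z.~G\"urel,
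\emph{Filtered symplectic homology and closed Reeb orbits},
arXiv:2606.13372.

\bibitem{CK} L.~C\^ot\'e and Y.~B.~Kartal,
\emph{Recovering generalized homology from Floer homology: the complex
oriented case}, arXiv:2404.02776.

\bibitem{D} A.~Deutsch,
\emph{Torsion phenomena in symplectic capacities via Clarke duality},
arXiv:2611.20238.

\bibitem{GH} J.~Gutt and M.~Hutchings,
\emph{Symplectic capacities from positive $S^1$-equivariant symplectic
homology}, Algebr. Geom. Topol. \textbf{18} (2018), 3537--3600.

\bibitem{H} M.~Hutchings, \emph{Beyond ECH capacities},
Geom. Topol. \textbf{20} (2016), 1085--1126.

\bibitem{I} K.~Irie,
\emph{A conjectural chain model for positive $S^1$-equivariant
symplectic homology of star-shaped toric domains in $\C^2$},
arXiv:2304.08720.

\bibitem{LZ} W.~Li and B.~Zhang,
\emph{Capacities from the Chiu--Tamarkin complex II: Product formula
and toric domains}, arXiv:2611.21220.

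\bibitem{M} S.~Matijevi\'c,
\emph{Positive ($S^1$-equivariant) symplectic homology of convex
domains, higher capacities, and Clarke's duality}, arXiv:2410.13673.

\bibitem{S} K.~Siegel, \emph{Higher symplectic capacities},
arXiv:1902.01490.

\bibitem{Va} U.~Varolgunes,
\emph{Mayer--Vietoris property for relative symplectic cohomology},
Geom. Topol. \textbf{25} (2021), 547--642.

\bibitem{Vi} C.~Viterbo,
\emph{Functors and computations in Floer homology with applications,
I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.

\bibitem{Z} J.~Zhao, \emph{Periodic symplectic cohomologies},
J. Symplectic Geom. \textbf{17} (2019), 1513--1578; arXiv:1405.2084.

\end{thebibliography}

\end{document}
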